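\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\pslc}{\mathrm{PSL}_2(\mathbb{C})}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Ht}{\mathrm{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\be}{\mathbf{e}}
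\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\re}{Re}

\title{Lattice Point Counting in Sectors for Congruence Kleinian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Gamma\subset\pslc$ be a cocompact congruence group and let $\cP$ be a plane in $\mathbb H^3$ with cocompact stabiliser. We study the number of points of an orbit $\Gamma p$, modulo this stabiliser, within distance $\operatorname{arccosh}X$ of $\cP$. Laaksonen's error term for this problem is $O(X^{3/2})$. We lower it to $O(X^{18/13+\epsilon})$, uniformly in $p$ and over any field of definition. At Diophantine points, which include all algebraic irrational points, we obtain $O(X^{4/3+\epsilon})$ pointwise and the conjectured $O(X^{1+\epsilon})$ in radial mean square.
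\end{abstract}
\maketitle

\section{Introduction}
Let $\Gamma\subset\pslc$ be a cocompact lattice, and let $\cP\subset\mathbb H^3$ be a totally geodesic plane whose stabiliser $H\subset\Gamma$ acts cocompactly on it. The sector problem asks for the size of
\[N(p,X)=\#\{\gamma\in H\backslash\Gamma:\cosh d(\gamma p,\cP)\le X\}.\]
Its two dimensional version, with a closed geodesic in place of $H\backslash\cP$, was studied by Huber \cite{Hu}, Good \cite{Go} and Chatzakos--Petridis \cite{CP}. Herrmann \cite{He} found the leading term in every dimension. Let $u_j$ be a real orthonormal basis of Laplace eigenfunctions on $\Gamma\backslash\mathbb H^3$, with eigenvalues $s_j(2-s_j)$ and periods $\hat u_j$ over $H\backslash\cP$. Put
\[M(p,X)=\frac{\vol(H\backslash\cP)}{\vol(\Gamma\backslash\mathbb H^3)}X^2+\sum_{1<s_j<2}\frac{2^{s_j-1}}{s_j}\hat u_ju_j(p)X^{s_j},\qquad E(p,X)=N(p,X)-M(p,X).\]
Laaksonen \cite{La} proved that
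\begin{equation}\label{eq:old}
E(p,X)\ll X^{3/2},\qquad \frac1X\int_X^{2X}|E(p,Y)|^2\,dY\ll X^{8/3}\log X.
\end{equation}
The conjectured bound is $E(p,X)\ll X^{1+\epsilon}$. Voskou \cite{Vo} recently proved it for almost every $p$, using the maximal estimates of Chatzakos--Dimakis \cite{CD}. That method does not reach any prescribed point, and at a prescribed point we know of no published improvement of \eqref{eq:old}.

We improve the pointwise bound at every point when $\Gamma$ is a congruence group. Let $F$ be a totally real field of degree $d$, with adeles $\A$ and finite adeles $\A_f$. Let $(V,Q)$ be a quaternary quadratic space over $F$ with real completions $V_1,\dots,V_d$, where $V_1$ has signature $(3,1)$ and the others are positive definite. Then $\Spin(V_1)\cong\SL(\mathbb C)$, and $\mathbb H^3$ is the set of negative lines in $V_1$. We call $\Gamma$ a \emph{congruence group} if it contains the image $\Gamma_0$ of $\Spin(V)(F)\cap K_0$ for some compact open subgroup $K_0\subset\Spin(V)(\A_f)$. Every arithmetic Kleinian group that admits a plane $\cP$ as above is commensurable with a group of this kind \cite[\S10.2]{MR}.

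\begin{thm}\label{thm:main}
Let $\Gamma$ be a cocompact congruence group. Then, uniformly for $p\in\mathbb H^3$ and $X>2$,
\[E(p,X)\ll_{\Gamma,\cP,\epsilon}X^{18/13+\epsilon}.\]
\end{thm}

More is true away from the rational points. Fix a basis of $V$. For $0\ne x\in V$ let $\Ht(x)=\prod_v\|x\|_v$, with Euclidean norms at the real places and maximum norms at the finite places. We call $p$ \emph{Diophantine} if, for every $\epsilon>0$, the angle in $V_1$ between the lines $p$ and $\R x$ is $\gg_{p,\epsilon}\Ht(x)^{-2-\epsilon}$ for all such $x$. Every algebraic point which is not $F$-rational is Diophantine, by Roth's theorem \cite[Theorem~6.2.3]{BG} applied to a ratio of two coordinates. An example is $p=[\sqrt2:0:0:1]$ for the form $x_1^2+x_2^2+x_3^2-7x_4^2$ over $\mathbb Q$.

\begin{thm}\label{thm:dioph}
Let $\Gamma$ be a cocompact congruence group and let $p$ be Diophantine. Then
\[E(p,X)\ll X^{4/3+\epsilon}\qquad\text{and}\qquad\frac1X\int_X^{2X}|E(p,Y)|^2\,dY\ll X^{2+\epsilon},\]
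where the constants may also depend on $p$.
\end{thm}

The gap between $18/13$ and $4/3$ comes entirely from quadratic character sums.

\begin{thm}\label{thm:zeros}
Let $1/2\le\sigma<1$, and suppose that no quadratic Hecke $L$-function of $F$ vanishes in $\re s>\sigma$. Then Theorem~\ref{thm:main} holds with the exponent $1+2/(7-2\sigma)$ in place of $18/13$.
\end{thm}

Thus the generalised Riemann hypothesis gives $4/3$ at all points. For $F=\mathbb Q$, the preprint \cite{OA} states that no Dirichlet $L$-function vanishes in $\re s>7/8$, which gives $29/21$. Nothing else in this paper depends on \cite{OA}.

\begin{remark}
We fall short of the pointwise conjecture, and the method does not apply to non-congruence groups. At a rational point $N(p,X)$ is closely related to a sum of class numbers along a quadratic polynomial. So the conjecture there resembles the conjectured error term $O(x^{1/2+\epsilon})$ in the prime geodesic theorem, with $x=X^2$.
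\end{remark}

\begin{remark}
Our strategy is borrowed from that problem. The bound \eqref{eq:D1} below corresponds to the estimate of Luo--Sarnak \cite{LS}, which builds on Iwaniec \cite{Iw}. Combining such a bound with class numbers in short intervals is the method of Soundararajan--Young \cite{SY}, and earlier of Chamizo--Iwaniec \cite{CI} for the Euclidean sphere. Bykovskii \cite{By} treated the short intervals by averaging over characters, and Acosta Reche \cite{AR} has recently lowered the exponent of \cite{SY}. We claim no novelty for the way in which the exponents combine.
\end{remark}

\begin{remark}
The difficulty here is that an arbitrary real point carries no class numbers. We write the count as a Fourier coefficient of a theta function on $\SL(\A)$; this dual pair was applied to hyperbolic 3-manifolds by Rudnick--Sarnak \cite{RS}. The theta function can have large norm only because of a single rational line near $p$. We subtract the contribution of this line, and this is where quadratic characters appear. The rest is bounded by an energy estimate for the Casimir equation, in the spirit of Burger's work on horocycles \cite{Bu}.
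\end{remark}

\section{The Arithmetic Setup of the Problem}
Throughout, $X$ is large, $\epsilon$ is small and $\Lambda=X^\epsilon$. We write $A\lesssim B$ for $A\ll\Lambda^{O(1)}B$, where the exponent depends only on $d$. The ring of integers of $F$ is $\mathcal O$, and $\Nm$ is the absolute norm.

We may confine $p$ to a compact set. For $x\in V$ let $x^{(i)}\in V_i$ be its real components, and put $x'=(x^{(2)},\dots,x^{(d)})$. Choose coordinates $x^{(1)}=(x_0,\vec x)\in\R\times\R^3$ in which $Q=|\vec x|^2-x_0^2$ and $p$ is the $x_0$-axis. They can be taken from a compact family, so our constants are independent of $p$ except where the Diophantine condition is used. If $Q(x)=1$, then $\sinh d(p,x^\perp)=|x_0|$.

Let $N^*(X)$ be the number of planes $\cP'\in\Gamma\cP$ with $\sinh d(p,\cP')\le X$. Then $N(p,X)=N^*(\sqrt{X^2-1})$, and this change of variable alters $M(p,X)$ by $O(1)$. So we may work with $N^*$.

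The set $\Gamma\cP$ is a finite union of $\Gamma_0$-orbits. The normal line to any of these planes is the fixed space of a Fuchsian subgroup of $\Gamma_0$, and is therefore spanned by some $\be\in V$. As $Q(\be)$ is totally positive, we may rescale $Q$, for one orbit at a time, so that $Q(\be)=1$. The following fact is standard (cf.~\cite{BR}).

\begin{lemma}\label{lem:orbit}
There is a compact open set $\mathcal U\subset V(\A_f)$ such that $\Gamma_0\be=\{x\in V\cap\mathcal U:Q(x)=1\}$.
\end{lemma}
\begin{proof}
The stabiliser $\mathbf S=\Spin(\be^\perp)$ is connected, so $K_0\be$ is compact and open in the finite adelic points of the quadric $Q=1$. Choose $\mathcal U$ meeting the quadric in $K_0\be$. Suppose that $x\in V$ and $x=k\be$ with $k\in K_0$. By Witt's theorem $x=g\be$ with $g\in\mathrm{SO}(V)(F)$. The spinor norm of $g$ is positive at the definite places, so it is also a spinor norm from $\mathrm{SO}(\be^\perp)(F)$ by \cite[101:8]{OM}. Hence we can take $g\in\Spin(V)(F)$. The group $\mathbf S$ is simply connected and non-compact at the first place. Strong approximation gives $g^{-1}k\in hK_0$ with $h\in\mathbf S(F)$. Then $gh\in K_0$ and $x=gh\be$.
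\end{proof}

A \emph{step of order $J\ge1$} is a smooth function $W$ which equals $1$ on $(-\infty,-1]$, vanishes on $[1,\infty)$, and satisfies $\int u^jW'(u)\,du=0$ for $1\le j\le J$. For $4\le T\ll X$ put
\[N_T(X)=\sum_{\cP'\in\Gamma\cP}W\bigl(T(X^{-1}\sinh d(p,\cP')-1)\bigr).\]
When $J=1$ we can take $W$ monotone, and then
\begin{equation}\label{eq:sandwich}
N_T\bigl(X/(1+T^{-1})\bigr)\le N^*(X)\le N_T\bigl(X/(1-T^{-1})\bigr).
\end{equation}

\begin{lemma}\label{lem:low}
If $W$ has order $J$, then $N_T(X)=M(p,X)+O(XT+X^2T^{-J-1})$.
\end{lemma}
\begin{proof}
By \cite[Lemma~3.1]{La} and the explicit formula given later in that section, $N_T(X)=\sum_j2c(s_j)\hat u_ju_j(p)$, where
\[c(s)=\int_0^\infty W\bigl(T(r/X-1)\bigr)\cosh\bigl((s-1)u\bigr)\,dr=\frac12\int\Bigl(\frac{\sinh su}{s}+\frac{\sinh(2-s)u}{2-s}\Bigr)d\nu.\]
Here $r=\sinh u$ and $d\nu=-dW(T(r/X-1))$. For $1<s\le2$ the bracket is $(2r)^s/(2s)+O(X)$. Taylor expansion at $r=X$ gives $2c(s)=2^{s-1}X^s/s+O(X+X^2T^{-J-1})$. For $s=1+it$, integration by parts gives $c(s)\ll X(1+|t|)^{-1}(1+|t|/T)^{-3}$. By \cite[Lemmas~3.3 and~3.5]{La}, the sums of $|\hat u_j|^2$ and $|u_j(p)|^2$ over $|t_j|\le\tau$ are $O(\tau)$ and $O(\tau^3)$. So these terms contribute $O(XT)$.
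\end{proof}

The difference $\eta$ of two steps of order $J$, such as $W(2u)-W(u)$, has $J$ \emph{vanishing moments}, that is, $\int u^j\eta(u)\,du=0$ for $0\le j<J$. By Lemma~\ref{lem:orbit}, $N_{2T}-N_T$ is a finite sum of expressions
\[D_T(X)=\sum_{x\in V,\ Q(x)=1}\varphi(x)\,\eta\bigl(T(x_0/X-1)\bigr),\]
where $\varphi$ is a fixed Schwartz function on $V(\A_f)$. By linearity we take $\varphi$ to be a product of local functions.

\begin{prop}\label{prop:D}
Suppose that $\int\eta=0$ and $X^{1/3}\ll T\ll X^{2/3}$. Then
\begin{align}
D_T(X)&\lesssim X(XT)^{1/4},\label{eq:D1}\\
D_T(X)&\lesssim X^{4/3}+X(X/T)^{5/6}.\label{eq:D2}
\end{align}
If $p$ is Diophantine, the last term in \eqref{eq:D2} may be dropped. Under the hypothesis of Theorem~\ref{thm:zeros}, the exponent $5/6$ may be replaced by $1/(3-2\sigma)$.
\end{prop}

We deduce the pointwise bounds first, and prove the proposition in the next two sections.

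\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:zeros}, and of the first bound in Theorem~\ref{thm:dioph}]
Take $W$ monotone. We use Lemma~\ref{lem:low} with $T=X^{1/3}$, double $T$ until $T\asymp X^{2/3}$, and apply \eqref{eq:sandwich}. The first and last steps cost $O(X^{4/3})$, and there are $O(\log X)$ sums $D_T$ in between. Use \eqref{eq:D1} for $T\le X^{7/13}$ and \eqref{eq:D2} otherwise. Both give $D_T\lesssim X^{18/13}$. For Theorem~\ref{thm:zeros} we split at $T=X^{(1+2\sigma)/(7-2\sigma)}$ instead. For Diophantine $p$ every $D_T$ is $\lesssim X^{4/3}$.
\end{proof}

\section{Spectral Analysis of the Theta Function}
Let $\psi$ be the standard character of $F\backslash\A$, equal to $e(t)=e^{2\pi it}$ at each real place. Put $B(x,y)=Q(x+y)-Q(x)-Q(y)$, and use self-dual measures. Write
\[n(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad m(a)=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\qquad w_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\]
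The Weil representation \cite{We} of $\SL(\A)$ on Schwartz functions on $V(\A)$ is given by
\begin{gather*}
\omega(n(b))\Phi(x)=\psi(bQ(x))\Phi(x),\qquad\omega(m(a))\Phi(x)=\chi_V(a)|a|^2\Phi(ax),\\
\omega(w_0)\Phi(x)=\int\Phi(y)\psi(B(x,y))\,dy,
\end{gather*}
where $\chi_V$ is the discriminant character. For $\mathcal X\subset V$ put $\theta^{\mathcal X}_\Phi(g)=\sum_{x\in\mathcal X}\omega(g)\Phi(x)$. The function $\theta^V_\Phi$ is left $\SL(F)$-invariant.

Fix $\phi\in C_c^\infty(\R^3\setminus0)$ equal to $1$ for $1/2\le|\vec x|\le2$. For $i>1$ fix $\phi_i\in C_c^\infty(V_i)$ equal to $1$ on $Q=1$. From now on
\[\Phi(x)=\eta(T(x_0-1))\,\phi(\vec x)\prod_{i>1}\phi_i(x^{(i)})\,\varphi(x_f).\]
Let $a(y)$ denote $m(y^{1/2})$ at the first place. Then
\begin{equation}\label{eq:coeff}
D_T(X)=X^2\ell_{X^{-2}}(\theta_\Phi^V),\qquad\text{where}\quad\ell_y(f)=\int_{F\backslash\A}f(n(b)a(y))\psi(-b)\,db.
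\end{equation}

\subsection{Fourier coefficients}
At the first place, let $2\pi i\,\sU^+$, $(2\pi i)^{-1}\sU^-$ and $\sA$ be the generators of $n(b)$, its transpose $\bar n(b)$, and $a(e^r)$. Put $\sD=\sA-\frac12$ and $\sG=\sU^--\sD^2$. The Casimir operator is
\begin{equation}\label{eq:casimir}
\Omega=\sD^2+\sU^+\sU^-=(1+\sU^+)\sD^2+\sU^+\sG.
\end{equation}
In the Weil representation,
\[\sU^+=Q,\qquad\sD=\tfrac12(x_0\partial_0+\vec x\cdot\nabla+1),\qquad\sU^-=\tfrac14(\partial_0^2-\nabla^2).\]
Call a function \emph{admissible} if it has the form $\Psi(T(x_0-1),\vec x,x')\varphi(x_f)$, where $\Psi$ is smooth and its support and derivatives are bounded independently of $T$. This class is preserved by
\begin{equation}\label{eq:ops}
\sU^+,\quad T^{-1}\sD,\quad T^{-1}\sG,\quad\text{and a fixed basis of the Lie algebra at the other real places.}
\end{equation}
For $\sG$ the reason is that $\partial_0^2$ has coefficient $(1-x_0^2)/4\ll T^{-1}$. This cancellation is essential, since $\sU^-$ and $\sD^2$ separately have size $T^2$.

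Let $\cK$ be the space of functions in $L^2(\SL(F)\backslash\SL(\A))$ which are invariant under a fixed open subgroup of $\SL(\widehat{\mathcal O})$ stabilising $\varphi$. For a smooth vector $f\in\cK$ put $\|f\|_T=\sum\|\mathsf Mf\|_2$, where $\mathsf M$ runs over the monomials in \eqref{eq:ops} up to a fixed degree. We allow this degree to increase from line to line.

Let $\cK_+$ be the spectral subspace on which $\sU^+>0$. By the Stone--von Neumann theorem, $\cK_+\cong L^2(\R_+,dy/y;\mathcal M)$ for a Hilbert space $\mathcal M$. Here $\sU^+$ is multiplication by $y$, and $a(s)$ sends $K(y)$ to $K(sy)$. Let $K_f(y)$ correspond to the projection of $f$ to $\cK_+$. The operator $\Omega$ and the groups at the other real places commute with $\sU^+$ and $a(s)$, so they act on $\mathcal M$. On both $\cK$ and $\mathcal M$, we write $\|\cdot\|_*$ for a Sobolev norm of large fixed order at the other real places only.

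\begin{lemma}\label{lem:trace}
For a smooth vector $f$, and for $y>0$ and $\tau\ge1$,
\begin{align}
\ell_y(f)&\ll\tau\|K_f(y)\|_*+\tau^{-1}\|K_{\Omega f}(y)\|_*,\label{eq:trace1}\\
\Bigl(\int_{y/4}^y|\ell_s(f)|^2\frac{ds}s\Bigr)^{1/2}&\ll\sup_{y/8\le s\le2y}\Bigl(\tau\|K_f(s)\|_*+\tau^{-1}\|K_{\sD f}(s)\|_*+\tau^{-1}s\|K_{\sU^-f}(s)\|_*\Bigr).\label{eq:trace2}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:casimir} we have $sK_{\sU^-f}=(\Omega-\sD^2)K_f$. So we may replace $f$ by $a(y)f$ and assume that $y=1$. We begin with the inequality
\begin{equation}\label{eq:sobolev}
\int_{1/4}^{1}|\ell_s(f)|^2\frac{ds}s\ll\tau^2\|f\|_*^2+\tau^{-2}\|\sU^-f\|_*^2.
\end{equation}
To see it, consider $\ell_1(\bar n(c)a(s)g'f)$, where $|c|\le\tau^{-2}$ and $g'$ is close to $1$ in the lower triangular group at the other real places. Apply Sobolev's inequality in $(\tau^2c,g')$, integrate over $s$, and use Cauchy--Schwarz in $b$. This gives \eqref{eq:sobolev}, because Haar measure is comparable to Lebesgue measure in the bounded coordinates $(b,c,s,g')$.

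We need two further facts. First, if $\alpha\in C_c^\infty(\R_+)$, then $\alpha(\sU^+)$ is convolution along $n(b)$ with a Schwartz function. It preserves smooth vectors, and $\ell_s(\alpha(\sU^+)f)=\alpha(s)\ell_s(f)$. Second, if $f\in\cK_+$ is smooth, then $\sU^-f\in\cK_+$. Indeed $\sU^+\sU^-f\in\cK_+$ by \eqref{eq:casimir}, while $\ker\sU^+$ consists of $\SL(\R)$-invariant vectors and so is orthogonal to $\sU^-f$.

Take $\alpha$ supported in $[1/8,2]$ and equal to $1$ on $[1/4,1]$. Apply \eqref{eq:sobolev} to $\alpha(\sU^+)f$. Its image under $\sU^-$ corresponds to $y^{-1}(\Omega-\sD^2)(\alpha K_f)$, and Leibniz's rule gives \eqref{eq:trace2}. Next, for $\rho\in C_c^\infty(\R_+)$, consider the smooth vector
\[f^\sharp=\int_0^\infty\alpha(\sU^+)\rho(s\sU^+)a(s)f\,\frac{ds}s.\]
It satisfies $K_{f^\sharp}(y)=\alpha(y)v$ with $v=\int\rho K_f\,dy/y$, and $\ell_1(f^\sharp)=\int\rho(s)\ell_s(f)\,ds/s$. Apply \eqref{eq:sobolev} to $f^\sharp$ and $\sD f^\sharp$, and use Sobolev's inequality in $s$. We get $\ell_1(f^\sharp)\ll\tau\|v\|_*+\tau^{-1}\|\Omega v\|_*$. Letting $\rho$ tend to the point mass at $1$ proves \eqref{eq:trace1}.
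\end{proof}

The bound $\vartheta=7/64$ towards the Ramanujan conjecture holds for $\mathrm{GL}_2$ over every number field \cite{BB}. Hence the spectrum of $\Omega$ on $\cK$ lies in $(-\infty,\vartheta^2]\cup[1/4,\infty)$, where the second interval accounts for the discrete series and the constants. Write $f=f^\circ+f^{\mathrm{ex}}$, where $f^{\mathrm{ex}}$ is the component with $0<\Omega\le\vartheta^2$.

\begin{lemma}\label{lem:energy}
For a smooth vector $f$, and for $0<y\le1/2$ and $j=0,1$,
\[\|K_{\sD^jf^\circ}(y)\|_*\ll y^{1/2}|\log y|\,T\|f\|_T,\qquad\|K_{\sD^jf^{\mathrm{ex}}}(y)\|_*\ll y^{1/2-\vartheta}\,T\|f\|_T.\]
\end{lemma}
\begin{proof}
Derivatives at the other places commute with all our operators, so it suffices to use the norm of $\mathcal M$. Put $\mathcal N=\|f\|_2+\|\sD f\|_2+\|\sG f\|_2\ll T\|f\|_T$. Write $y=e^r$, $K_f(y)=y^{1/2}k(r)$ and $K_{\sG f}(y)=h(r)$. Then $K_{\sD f}=y^{1/2}k'$, and the functions $y^{1/2}k$, $y^{1/2}k'$, $h$ have norm at most $\mathcal N$ in $L^2(dr)$. In particular $\|k\|+\|k'\|\ll\mathcal N$ at some point of $[0,1]$. By \eqref{eq:casimir},
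\begin{equation}\label{eq:ode}
(1+y)k''-\Omega k=-y^{1/2}h.
\end{equation}
We treat the three parts of the spectrum separately.

Suppose that $\Omega\le0$. The energy $\mathcal E=(1+y)\|k'\|^2-\jb{\Omega k,k}$ is integrable on $r>0$, and
\[\mathcal E'=y\|k'\|^2-2\re\jb{h,y^{1/2}k'}.\]
Hence $\|k'\|^2\le\mathcal E\le\int|\mathcal E'|\,dr\ll\mathcal N^2$.

Suppose that $\Omega\ge1/4$. By approximation we may assume that $\Omega$ is bounded. The function $k''-\Omega k=-y^{1/2}K_{\sU^-f}$ is square integrable on $r<0$. On this half-line $k$ is therefore the sum of an $H^2$ function and a term $e^{-r\sqrt\Omega}v$. Since $y^{1/2}k\in L^2$ and $\sqrt\Omega\ge1/2$, we have $v=0$. We may now pair \eqref{eq:ode} with $k''$ and integrate by parts, which gives
\[\int\bigl((1+y)\|k''\|^2+\jb{\Omega k',k'}\bigr)dr\le\mathcal N\Bigl(\int y\|k''\|^2dr\Bigr)^{1/2}.\]
So $k'$ and $k''$ have $L^2$ norm $O(\mathcal N)$, and again $\|k'\|\ll\mathcal N$. In both cases integration gives $\|k\|\ll(1+|r|)\mathcal N$.

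Finally, suppose that $0<\Omega\le\vartheta^2$. Then $u=\|k'\|+\vartheta\|k\|$ satisfies $|u'|\le\vartheta u+y^{1/2}\|h\|$. Gronwall's inequality gives $u\ll y^{-\vartheta}\mathcal N$ for $r\le0$.
\end{proof}

\subsection{Removing a rational line}
Let $\hgt(g)=\prod_v\|(0,1)g\|_v^{-1}$. We use a Siegel set of elements $g=n(b)m(za_0)k$. Here $b$ runs over $F\backslash\A$, the number $z=\hgt(g)\ge c_0>0$ is embedded at the first place, $a_0$ lies in a compact set of ideles of norm one, and $k$ lies in the maximal compact subgroup. Haar measure is $z^{-3}\,db\,dz\,da_0\,dk$. On this set, all $x$ contributing to the theta function of an admissible function lie in a fixed $\mathcal O$-lattice $\cL\subset V$. The product formula gives
\begin{equation}\label{eq:height}
1\ll\Ht(x)\ll|x^{(1)}|\,|x'|^{d-1}\qquad(0\ne x\in\cL).
\end{equation}
For $z\ge c_0$ define
\[\cB(z)=\{x\in\cL:|x_0|\le\Lambda T/z,\ |\vec x|\le\Lambda/z,\ |x'|\le\Lambda\}.\]
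Let $Z$ be a parameter with $\Lambda\ll Z\lesssim T$.

\begin{lemma}\label{lem:line}
The set $\cB(z)$ has $\lesssim T/z$ non-zero elements. There is a subspace $L\subset V$, either zero or spanned by an element of $\cB(Z)$, such that $\#(\cB(z)\setminus L)\lesssim T/z^2$ for all $z\ge Z$. If $p$ is Diophantine, we may take $L=0$.
\end{lemma}
\begin{proof}
Suppose that $\cB(z)$ spans an $F$-subspace $V_z$ of dimension $r\ge1$. Multiplying by an integral basis, we see that a bounded dilate of the convex body defining $\cB(z)$ contains $rd$ independent points of $\cL\cap V_z$. This lattice has covolume $\gg1$, and the section of the body by $V_z\otimes_{\mathbb Q}\R$ has volume $\lesssim(T/z)z^{1-r}$. Blichfeldt's inequality gives $\#\cB(z)\lesssim Tz^{-r}$. The spaces $V_z$ decrease with $z$, so at most one line occurs among them for $z\ge Z$. Let $L$ be this line, or $0$ if there is none. This proves the first two claims.

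Let $p$ be Diophantine, and let $x\ne0$ be a difference of two elements of $\cB(z)$. By \eqref{eq:height} we have $|\vec x|/|x^{(1)}|\gtrsim|x^{(1)}|^{-2}$, and so $|x^{(1)}|\gtrsim z$. The first components of the elements of $\cB(z)$ are thus $\gtrsim z$ apart. They include $0$ and lie in a cylinder of length $2\Lambda T/z$ and radius $\Lambda/z$. Hence $\lesssim T/z^2$ of them are non-zero.
\end{proof}

Fix a smooth increasing function $w$ which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Put $\kappa(g)=w(\hgt(g)/Z)$ and define
\[P(g)=\sum_\gamma\kappa(\gamma g)\,\theta_\Phi^L(\gamma g),\qquad f=\theta_\Phi^V-P,\]
where $\gamma$ runs over $\SL(F)$ modulo upper triangular matrices on the left.

\begin{lemma}\label{lem:norm}
Suppose that $\eta$ has $J\ge0$ vanishing moments. Then $f=T^{-J}\sum_{j=0}^J\sD^jf_j$, where the $f_j\in\cK$ are smooth vectors with $\|f_j\|_T\lesssim(Z/T)^{1/2}$.
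\end{lemma}
\begin{proof}
Suppose that the profile $\Psi(u,\vec x,x')$ of an admissible function has $J\ge1$ vanishing moments in $u$. Let $\Psi_1=2\int_{-\infty}^u\Psi$. Then
\[T\Psi=\sD\Psi_1-u\Psi-\tfrac12(\vec x\cdot\nabla+1)\Psi_1,\]
and $\Psi_1$ and $u\Psi$ have $J-1$ vanishing moments. By induction $\Phi=T^{-J}\sum_j\sD^j\Phi_j$ with admissible $\Phi_j$.

If $\gamma$ is not upper triangular, then $\hgt(g)\hgt(\gamma g)\le1$. So $f=\theta_\Phi^{V\setminus L}+(1-\kappa)\theta_\Phi^L$ on the Siegel set. The Lie derivatives of $\kappa$ are bounded and supported on $Z\le z\le2Z$. Moreover
\[\sD(\kappa\theta)=\kappa\sD\theta+(\sA\kappa)\theta,\qquad\sG(\kappa\theta)=\kappa\sG\theta-2(\sA\kappa)\sD\theta+(\sU^-\kappa-\sA^2\kappa)\theta.\]
The first identity, applied to each term of $P$, produces the $f_j$. The two identities also show that each $\mathsf Mf_j$ is majorised on the Siegel set by boundedly many terms $|\theta^{V\setminus L}_{\Phi_*}|$ and $\mathbf 1_{z\le2Z}|\theta^L_{\Phi_*}|$, with $\Phi_*$ admissible. It remains to bound these in $L^2$.

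If the first component of $k$ is the rotation through $t$, then for every $A$
\begin{equation}\label{eq:osc}
\omega(k)\Phi_*(x)\ll\min\bigl(1,T^{-1}|\sin t|^{-1/2}\bigr)\bigl(1+|x_0|/T+|\vec x|+|x'|\bigr)^{-A}.
\end{equation}
Indeed, at the real places $\omega(k)$ is a product of one dimensional fractional Fourier transforms. In the variables other than $x_0$ these preserve bounded sets of Schwartz functions. In $x_0$ the kernel is $O(|\sin t|^{-1/2})$ when applied to $\Phi_*$, whose $L^1$ norm is $O(T^{-1})$. It is $O(|\cos t|^{-1/2})$ when applied to the Fourier transform, whose $L^1$ norm is $O(1)$. The decay in $x_0$ follows because $\omega(k)$ conjugates $x_0/T$ into a bounded combination of $x_0/T$ and $\partial_0/T$, which preserve admissibility.

The square of the first factor in \eqref{eq:osc} has integral $\ll T^{-2}\log T$. By \eqref{eq:osc} and \eqref{eq:height}, the terms $x\notin\cB(z)$ contribute $O((Xz)^{-A})$ to the theta functions. If $x,\tilde x\in\cB(z)$ and $Q(x)=Q(\tilde x)$, then one of $x\pm\tilde x$ has all its coordinates $O(\Lambda)$. So $Q$ takes each value $\lesssim1$ times on $\cB(z)$. The element $m(za_0)$ contributes a factor $z^2$ to each term. Parseval's identity in $b$ therefore bounds the squared norms by
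\[\lesssim T^{-2}\Bigl(\int_{c_0}^{2Z}\#\cB(z)\,z\,dz+\int_Z^\infty\#(\cB(z)\setminus L)\,z\,dz\Bigr)\lesssim T^{-2}(Z^2+TZ+T)\lesssim\frac ZT.\]
Here we used Lemma~\ref{lem:line}, which also confines the second integral to $z\lesssim T$.
\end{proof}

Put $\cR=X^2\ell_{X^{-2}}(P)$.

\begin{prop}\label{prop:minor}
If $\int\eta=0$ and $T\gg X^{1/3}$, then $D_T(X)-\cR\lesssim X(TZ)^{1/2}$.
\end{prop}
\begin{proof}
By \eqref{eq:coeff} the difference is $X^2\ell_y(f)$ with $y=X^{-2}$. Use Lemma~\ref{lem:norm} with $J=1$, and apply Lemma~\ref{lem:energy} to $f_j$ and $T^{-2}\Omega f_j$. This gives
\[\|K_{f^\circ}(y)\|_*+T^{-2}\|K_{\Omega f^\circ}(y)\|_*\lesssim X^{-1}(Z/T)^{1/2},\qquad\|K_{f^{\mathrm{ex}}}(y)\|_*\lesssim X^{-1+7/32}(Z/T)^{1/2}.\]
Now apply \eqref{eq:trace1} with $\tau=T$ to $f^\circ$, and with $\tau=1$ to $f^{\mathrm{ex}}$, on which $\Omega$ is bounded. As $X^{7/32}\ll T$, the result follows.
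\end{proof}

\section{Application of the Quadratic Large Sieve}
It remains to estimate $\cR$. For $b\in\A$ let $\fc\subset\mathcal O$ be the denominator of its finite part, and put $\beta=(X^2b_1,b_2,\dots,b_d)$. Write $\jb{\beta_i}=(1+\beta_i^2)^{1/2}$ and $\jb\beta=\prod_i\jb{\beta_i}$. Then
\[\kappa\bigl(w_0n(b)a(X^{-2})\bigr)=w\Bigl(\frac X{Z\jb\beta\Nm\fc}\Bigr)=:w_{\beta,\fc},\]
which vanishes unless $\jb\beta\Nm\fc<X/Z$. The identity coset does not contribute to $\cR$, as $\hgt(a(X^{-2}))=X^{-1}$. Unfolding the other Bruhat cell gives
\begin{equation}\label{eq:unfold}
\cR=\int_\A w_{\beta,\fc}\sum_{\zeta\in L}\int_{V(\A)}\Phi(x^{(1)}/X,x',x_f)\,\psi\bigl(b(Q(x)-1)+B(\zeta,x)\bigr)\,dx\,db.
\end{equation}
Separating the real and finite places, we obtain
\[\cR=X^2\int_{\R^d}\psi_\infty(-b)\sum_\fc w_{\beta,\fc}\sum_{\zeta\in L}S_\fc(\zeta)I(\beta,\zeta)\,d\beta.\]
Here $S_\fc(\zeta)$ is the integral over $x_f$ and over all $b_f$ with denominator $\fc$, and
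\[I(\beta,\zeta)=\int\Phi_\infty(x)\,e\Bigl(\sum_i\beta_iQ(x^{(i)})+XB(\zeta^{(1)},x^{(1)})+\sum_{i>1}B(\zeta^{(i)},x^{(i)})\Bigr)dx.\]

Fix a large finite set of primes $S_0$. Outside $S_0$ we require that $\fp$ is odd, $\psi_\fp$ is unramified, $\cL_\fp$ is unimodular and is the unit ball of $\|\cdot\|_\fp$, and $\varphi_\fp$ is its indicator function. At any prime the Gauss integral over $x$ is $\ll\max(1,|b|_\fp)^{-2}$, and it vanishes unless $\|\zeta\|_\fp\ll\max(1,|b|_\fp)$. Outside $S_0$ both constants are $1$. In particular $S_\fc(\zeta)\ll\Nm\fc^{-1}$.

\begin{lemma}\label{lem:zero}
If $\eta$ has $J$ vanishing moments, the terms with $\zeta=0$, taken in absolute value, contribute $\lesssim X^2T^{-J-1}$ to $\cR$.
\end{lemma}
\begin{proof}
In $I(\beta,0)$ the $x_0$-integral is $\ll T^{-J-1}\jb{\beta_1}^J$. The $\vec x$-integral decays rapidly in $\beta_1$, because $\phi$ vanishes near $0$. Each other real place gives $O(\jb{\beta_i}^{-2})$. The sum over $\fc$ is $O(\log X)$.
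\end{proof}

In the next two subsections we assume that $L\ne0$, $\int\eta=0$, $X^{1/3}\ll T\ll X^{2/3}$ and
\begin{equation}\label{eq:Z}
\Lambda^{d+2}+X/T^2\ll Z\lesssim T.
\end{equation}
Since the norm one idele class group is compact, $L$ has a generator $\xi\in\cL$ with $\|\xi\|_\fp=1$ outside $S_0$, and $\|\xi\|_v\asymp1$ at all remaining places except the first. Put $q=|\xi^{(1)}|\asymp\Ht(\xi)$ and $\vec\nu=\vec\xi/\xi_0$. As $L$ contains a non-zero element of $\cB(Z)$, \eqref{eq:height} and \eqref{eq:Z} give $1\ll q\lesssim T$ and $|\vec\nu|\ll\Lambda^{-2}$. In particular $Q(\xi)$ is negative at the first place.

Let $S$ consist of $S_0$ and the primes dividing $Q(\xi)$. Factor $\fc=\fc_1\fc_2\fc_3$ into coprime ideals, where $\fc_3$ is the $S$-part, $\fc_1$ is squarefree and $\fc_2$ is squarefull. Among ideals of norm at most $X$ there are $\lesssim1$ choices of $\fc_3$, and $\sum\Nm\fc_2^{-1/2}\lesssim1$. We write $\cR=\cR_{\le C}+\cR_{>C}$ according as $\Nm\fc_1\le C$ or $\Nm\fc_1>C$.

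\subsection{Small moduli}
\begin{lemma}\label{lem:small}
We have $\cR_{\le C}\lesssim XC^{1/2}q^{-1}+X^{4/3}$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:zero} deals with $\zeta=0$. Let $\fp\notin S_0$ and $\fp^k\parallel\fc$ with $k\ge1$. When the Gauss integral is non-zero it equals $\pm\Nm\fp^{-2k}\psi_\fp(-Q(\zeta)/b)$. The sign is independent of $b$, since $\dim V$ is even. The integral over $b$ is then a Kloosterman sum modulo $\fp^k$ with one argument a unit. By the bounds of Weil and Sali\'e it is at most $2\Nm\fp^{k/2}$ in absolute value. Thus
\[S_\fc(\lambda\xi)\lesssim\Nm\fc^{-1}\Nm(\fc_1\fc_2)^{-1/2},\]
and it vanishes unless $\lambda\in\fa\fc^{-1}$, where $\fa$ is a fixed fractional ideal. Stationary phase in $\vec x$ and $x'$, together with integration by parts, gives
\[I(\beta,\lambda\xi)\ll T^{-1}\jb{\beta_1}^{-3/2}\prod_{i>1}\jb{\beta_i}^{-2}\cdot\Bigl(1+\frac{Xq|\lambda_1|}{T+|\beta_1|}+\sum_{i>1}\frac{|\lambda_i|}{\jb{\beta_i}}\Bigr)^{-A}.\]
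A box $|\lambda_i|\le R_i$ contains $O(\prod R_i/\Nm\fb)$ non-zero elements of a fractional ideal $\fb$, because non-zero differences have norm at least $\Nm\fb$. Hence
\[\sum_{0\ne\lambda\in\fa\fc^{-1}}|I(\beta,\lambda\xi)|\ll\frac{\Nm\fc}{Xq}\Bigl(1+\frac{|\beta_1|}T\Bigr)\jb{\beta_1}^{-3/2}\prod_{i>1}\jb{\beta_i}^{-1}.\]
The integral of this over $\jb\beta\le X/Z\ll T^2$ is $\lesssim\Nm\fc/(Xq)$. Summing over $\fc$ completes the proof.
\end{proof}

\subsection{Large moduli}
We use Heath-Brown's quadratic large sieve \cite{HB}, as extended to number fields by Goldmakher--Louvel.

\begin{lemma}\label{lem:sieve}
Let $\chi$ run over the primitive quadratic Hecke characters of $F$ with conductor of norm at most $R_1$. If $|\lambda_\fb|\le1$ and $\lambda_\fb$ is supported on ideals prime to $S_0$, then
\[\sum_\chi\Bigl|\sum_{\Nm\fb\le R_2}\lambda_\fb\chi(\fb)\Bigr|^2\ll(R_1R_2)^\epsilon(R_1+R_2)R_2.\]
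\end{lemma}
\begin{proof}
Let $\chi_\fa$ be the Fisher--Friedberg characters of \cite[\S2]{GL}. Outside a fixed set of primes, which we include in $S_0$, the conductor of $\chi_\fa$ is the squarefree ideal $\fa$. So each $\chi$ is the product of some $\chi_\fa$ with $\Nm\fa\le R_1$ and one of finitely many fixed characters. For $\lambda_\fb$ supported on squarefree ideals, the dual form of \cite[Theorem~1.1]{GL} therefore bounds the left side by $(R_1R_2)^\epsilon(R_1+R_2)\sum|\lambda_\fb|^2$. In general, write $\fb=\fb_1\fb_2^2$ with $\fb_1$ squarefree and apply Minkowski's inequality in $\fb_2$. This costs a factor $\sum\Nm\fb_2^{-1}\ll\log2R_2$ in the norm.
\end{proof}

\begin{lemma}\label{lem:large}
If $C=q^2X^{2/3}$, then $\cR_{>C}\lesssim X(X/T)^{5/6}$. Under the hypothesis of Theorem~\ref{thm:zeros}, we have $\cR_{>C}\lesssim X(X/T)C^{\sigma-1}$ for every $C\ge1$.
\end{lemma}
\begin{proof}
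For each $b$, apply Poisson summation over $L=F\xi$ in \eqref{eq:unfold}. The sum over $\zeta$ becomes a sum over $n\in F$ of integrals over the hyperplanes $B(\xi,x)=n$, with the quotient measure $dx/dn$. We estimate these place by place.

At the first place, after scaling by $X$, the integral is a constant multiple of
\[\frac{X^3}{|\xi_0|}\int_{\R^3}\eta(T(x_0-1))\phi(\vec x)e\bigl(\beta_1(|\vec x|^2-x_0^2)\bigr)\,d\vec x,\qquad x_0=\vec\nu\cdot\vec x-\frac{n_1}{2X\xi_0}.\]
Put $\Delta=1+T|\vec\nu|$. The integral vanishes unless $n_1\ll qX$ and $n_1$ lies in a fixed interval of length $O(q\Delta X/T)$. Stationary phase in the two directions orthogonal to $\vec\nu$, and the trivial bound in the third, show that it is $\ll X^3(q\Delta)^{-1}\jb{\beta_1}^{-1}$. Each other real place gives $O(\jb{\beta_i}^{-3/2})$ and forces $n_i\ll1$. The finite places confine $n$ to a fixed fractional ideal. Thus $n$ runs over a set $\mathcal I$, independent of $b$, with $\#\mathcal I\ll q\Delta X/T$.

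Let $\fp^k\parallel\fc$, and let $A_{\fp^k}(n)$ be the factor at $\fp$ after integration over $b$. Suppose first that $\fp\notin S$. Then $\cL_\fp$ is the orthogonal sum of $\mathcal O_\fp\xi$ and a unimodular ternary lattice, and on the hyperplane
\[Q(x)-1=Q(x^\perp)+\frac{n^2-4Q(\xi)}{4Q(\xi)}.\]
The factor is $1$ for $k=0$, and the ternary Gauss sum gives $|A_{\fp^k}(n)|\le\Nm\fp^{-k/2}$ in general. A ternary form of determinant $D$ represents $c$ modulo $\fp$ in $\Nm\fp^2+\Nm\fp\,(\frac{-cD}\fp)$ ways. Hence
\[A_\fp(n)=\frac1{\Nm\fp}\Bigl(\frac{\delta_n}\fp\Bigr),\qquad\delta_n=\delta\,(n^2-4Q(\xi)).\]
Here $\delta$ is a fixed $S_0$-unit in the square class of $\det Q$, chosen so that $\delta_n\in\mathcal O$. We have $|\Nm\delta_n|\ll q^2X^2$. Also $\delta_n$ is negative at the first place, so it is not a square.

Now let $\fp\in S$. A hyperplane in a non-degenerate quaternary space has rank at least two. So $\xi^\perp$ contains a rank two lattice under which $\varphi_\fp$ is invariant, and whose Gram determinant has absolute value $\asymp1$. For $\fp\in S_0$ this is uniform in $\xi$ by compactness. For $\fp\notin S_0$, reduction modulo $\fp$ shows that the lattice can be taken unimodular. Averaging over it saves a factor $\Nm\fp^{-k}$. Hence $A_{\fp^k}(n)\ll1$, with constant $1$ outside $S_0$.

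We integrate over $\beta$, recalling that $db_1=X^{-2}d\beta_1$, and sum trivially over $\fc_2$ and $\fc_3$. This gives
\begin{equation}\label{eq:chars}
\cR_{>C}\lesssim\frac X{q\Delta}\sup\sum_{n\in\mathcal I}|\Sigma_n|,\qquad\Sigma_n=\sum_{C_1<\Nm\fc_1\le2C_1}\frac{w_{\beta,\fc}}{\Nm\fc_1}\Bigl(\frac{\delta_n}{\fc_1}\Bigr).
\end{equation}
The supremum is over $\beta$, $\fc_2$, $\fc_3$ and $C\le C_1\le X$, and $\fc_1$ is squarefree and prime to $S$ and $\fc_2$. The coefficients of $\Sigma_n$ do not depend on $n$.

Let $\chi_n$ be the primitive character of $F(\sqrt{\delta_n})/F$. We claim that each character arises from $\lesssim1$ values of $n$. Indeed, $\chi_n$ determines the field generated over $F$ by a root $\alpha$ of $\alpha^2-n\alpha+Q(\xi)$, and $\alpha$ determines $n$. Up to a fixed denominator, $\alpha$ is an algebraic integer dividing $Q(\xi)$, so there are $\lesssim1$ possibilities for the ideal $(\alpha)$. Each ideal has $O((\log X)^{2d})$ generators whose conjugates are all of size $X^{O(1)}$. This is uniform in the field, because the number of roots of unity and the minimal distance in the logarithmic unit lattice are controlled by the degree. The claim follows.

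Now $\Sigma_n^3=C_1^{-3}\sum\lambda_\fb\chi_n(\fb)$, summed over $\Nm\fb\le8C_1^3$ with $(\fb,\delta_n)=1$, where $\lambda_\fb\lesssim1$ is independent of $n$. M\"obius inversion and the divisor bound give
\[|\Sigma_n|^6\lesssim C_1^{-6}\sum_{\mathfrak d}\Bigl|\sum_\fb\lambda_{\mathfrak d\fb}\chi_n(\fb)\Bigr|^2.\]
By the claim and Lemma~\ref{lem:sieve}, we have $\sum_{n\in\mathcal I}|\Sigma_n|^6\lesssim1+q^2X^2C_1^{-3}$, which is $O(1)$ when $C=q^2X^{2/3}$. H\"older's inequality in \eqref{eq:chars} then gives
\[\cR_{>C}\lesssim\frac X{q\Delta}\Bigl(\frac{q\Delta X}T\Bigr)^{5/6}\ll X(X/T)^{5/6}.\]

Under the hypothesis of Theorem~\ref{thm:zeros}, Littlewood's argument (the Borel--Carath\'eodory and three circles theorems) gives $L(s,\chi_n)\ll(X|s|)^\epsilon$ for $\re s\ge\sigma+\epsilon$. The Dirichlet series of $(\frac{\delta_n}{\fc_1})$ over the permitted $\fc_1$ is $L(s,\chi_n)$ times an Euler product which is $\lesssim1$ in this half-plane. Perron's formula and partial summation give $\Sigma_n\lesssim C_1^{\sigma-1}$, and we insert this in \eqref{eq:chars}.
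\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:D}]
If $L=0$, then $\cR\lesssim X^{4/3}$ by Lemma~\ref{lem:zero}, which is acceptable in every case. Both choices of $Z$ below satisfy \eqref{eq:Z}.

For \eqref{eq:D1} take $Z=(X/T)^{1/2}$ and $C=X/Z$, so that $\cR_{>C}=0$. Proposition~\ref{prop:minor} and Lemma~\ref{lem:small} each give $\lesssim X(XT)^{1/4}$.

For the other bounds take $Z=\Lambda^{d+2}X^{2/3}/T$, so that $D_T(X)-\cR\lesssim X^{4/3}$. This settles the Diophantine case, where we can take $L=0$. Lemmas~\ref{lem:small} and~\ref{lem:large} with $C=q^2X^{2/3}$ give \eqref{eq:D2}. Under the hypothesis of Theorem~\ref{thm:zeros} we use them with $C=(X/T)^{2/(3-2\sigma)}$.
\end{proof}

\section{Radial Average}
\begin{proof}[Proof of the second bound in Theorem~\ref{thm:dioph}]
Start with $T=\Lambda$ and a step of order $J\ge2/\epsilon$, so that the error in Lemma~\ref{lem:low} is $\lesssim X$. Double $T$ until $T\asymp X^{1/2}$, change to a monotone step, and continue until $T\asymp X$. There \eqref{eq:sandwich} costs $O(X)$. It therefore suffices to prove that
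\[\frac1X\int_X^{2X}|D_T(Y)|^2\,dY\lesssim X^2\]
when $\eta$ has $J$ vanishing moments, and either $T\gg\Lambda$ and $J\ge2/\epsilon$, or $T\gg X^{1/2}$ and $J=1$.

Take $L=0$ and $Z=\Lambda$. The functions $P$ and $f$ do not depend on $Y$, and $D_T(Y)=Y^2\ell_{Y^{-2}}(P+f^\circ+f^{\mathrm{ex}})$. By Lemma~\ref{lem:zero}, $P$ contributes $\lesssim X^2T^{-J-1}\ll X$.

Let $y\asymp X^{-2}$, so that $yT^2\ll1$. We use Lemma~\ref{lem:energy}, Lemma~\ref{lem:norm} with zero and one vanishing moments, and the identity $\sU^-=\sD^2+\sG$. They give
\[\|K_{f^\circ}(y)\|_*+T^{-1}\|K_{\sD f^\circ}(y)\|_*+T^{-2}\|K_{\sU^-f^\circ}(y)\|_*\lesssim X^{-1}T^{-1/2}.\]
By \eqref{eq:trace2} with $\tau=T^{1/2}$, the contribution of $f^\circ$ has root mean square $\lesssim X$.

For any smooth vector $g$, \eqref{eq:casimir} gives
\[K_{\sD^{j+2}g}=\Omega K_{\sD^jg}-yK_{(\sD+1)^j\sU^-g}.\]
Since $y\|\sU^-g\|_T\ll\|g\|_T$, induction extends the second bound of Lemma~\ref{lem:energy} to all $j$. By Lemma~\ref{lem:norm} and \eqref{eq:trace1} with $\tau=1$, the contribution of $f^{\mathrm{ex}}$ is $\lesssim X^{1+7/32}T^{1/2-J}$. This is $O(X)$ in both ranges of $T$.
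\end{proof}

\end{document}
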